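\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\imath}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cX}{\mathfrak{X}}
\newcommand{\cV}{\mathfrak{V}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Quantum vector fields and their $*$-operation for an arbitrary state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beggs and Majid constructed a $*$-operation on quantum vector fields from a twisted trace whose twist extends to 1-forms, together with a bimodule connection having the same divergence. We remove all three hypotheses. Every nondegenerate hermitian functional determines a unique involution with the same properties, on a bimodule of vector fields of the universal calculus. We find exactly when it preserves the vector fields of a given calculus, and show that when it does not, no other involution can replace it. The criterion for reality of quantum geodesic flow is extended to the same generality, and we show that it cannot be checked on the initial data without further conditions. Examples include matrix algebras, fuzzy spheres, graphs and compact quantum groups.
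\end{abstract}

\maketitle

\section{Introduction}

When the functions on a space or spacetime are replaced by a noncommutative algebra $A$, the fact that coordinates were real survives as an involution on $A$. In quantum Riemannian geometry \cite{BegMa} this involution is carried along to the 1-forms $\Omega^1$, the metric and the connection. Vector fields are harder. They form the bimodule $\cX$ of left module maps $\Omega^1\to A$, and conjugating such a map gives a right module map. The difficulty matters for the quantum geodesics of \cite{Beg:geo}, where a time-dependent $X\in\cX$ drives a Schr\"odinger-like flow of amplitudes. This flow preserves probability with respect to a state $\phi$ when $X$ is real in a sense that depends on $\phi$. Recent applications are surveyed in \cite{Ma:rev}.

The main theorem of Beggs and Majid in \cite[Thm.~4.7]{BegMa:cur} provides a $*$-operation on $\cX$ and expresses reality in terms of it. For $\phi$ nondegenerate and hermitian, it assumes the following.
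\begin{itemize}
\item[(H1)] $\phi(ab)=\phi(\varsigma(b)a)$ for an automorphism $\varsigma$ of $A$, i.e., $\phi$ is a twisted trace.
\item[(H2)] $\varsigma$ extends to $\Omega^1$ by $\varsigma(a\,\extd b)=\varsigma(a)\extd\varsigma(b)$.
\item[(H3)] There is a left bimodule connection on $\cX$ whose divergence is the one defined by $\phi$.
\end{itemize}
These are strong conditions. For the 3-parameter family of quantum Levi-Civita connections on $M_2(\C)$ studied in \cite{BegMa:cur}, only the trace can satisfy (H3). The sequel \cite{BegMa:gra} points out how restrictive the setting is. It also recalls the theorem with (H3) omitted from the assertions about $*$, but we will see in Section~\ref{secgra} that the same formula for $*$ then need not be an involution. A conjugation of vector fields also appears in \cite{BHM}, where a pivotal structure on $\Omega^1$ is taken as additional data.

Our main result, Theorem~\ref{thmstar}, has none of the hypotheses (H1)--(H3). We regard a vector field as the operator $a\mapsto X(\extd a)$, in the spirit of Borowiec \cite{Bor}, and use the divergence of $\phi$ without a connection behind it, as in Brzezi\'nski's hom-connections \cite{Brz}. Then
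\[ X^*(\extd a)=\big(\dv(Xa^*)-\dv(X)a^*\big)^* \]
defines an involution having all seven properties in \cite[Thm.~4.7]{BegMa:cur}. The role of $\varsigma$ is played by a partially defined map which always exists. The starting point is the observation that the proofs of three of the seven properties in \cite{BegMa:cur} make no use of (H1).

In general $X^*$ is a vector field for the universal calculus. One would most like it to lie in $\cX$ for every state, but this is false, and Theorem~\ref{thmclose} gives a necessary and sufficient condition. It follows that (H3) alone suffices, that (H1) and (H2) suffice without any connection provided divergences exist, and that for projective $\Omega^1$ the hypothesis (H2) is a consequence of the other two. When the condition fails, no map $\cX\to\cX$ has even two of the required identities. Theorem~\ref{thmspan} shows that the real content of (H1) is that real vector fields span $\cX$. The necessity of (H2) has a counterpart in the theory of detailed balance, where a symmetric Markov generator is forced to commute with the modular group \cite{Ali,Wir}.

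Section~\ref{secpre} fixes notation, and the general results above are in Sections~\ref{secstar} and~\ref{secclose}. Section~\ref{secflow} removes (H1)--(H3) from the reality criterion for geodesic flow in \cite[Cor.~4.12]{BegMa:cur}, and gives a general formula for the imaginary driving force introduced in \cite{BegMa:gra}. Section~\ref{secex} contains examples and counterexamples, and Section~\ref{secrem} some concluding remarks.

\section{Preliminaries}\label{secpre}

Throughout, $A$ is a unital $*$-algebra over $\C$ and $\phi:A\to\C$ is linear, hermitian and nondegenerate. Thus $\phi(a^*)=\phi(a)^*$, and $\phi(ac)=0$ for all $c$ implies $a=0$. Applying $*$ gives nondegeneracy on the other side. Any faithful state is an example.

\subsection{Calculi and vector fields}
The universal calculus $\Omega^1_u\subseteq A\tens A$ is the kernel of the product, with $\extd a=1\tens a-a\tens 1$ and $(a\,\extd b)^*=(\extd b^*)a^*$. We fix a $*$-calculus $\Omega^1=\Omega^1_u/N$, where $N=N^*$ is a sub-bimodule. We do not assume that $\Omega^1$ is projective or finitely generated.

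Let $\cX_u$ be the space of left module maps $\Omega^1_u\to A$. Since $\Omega^1_u\cong A\tens(A/\C1)$ as a left module, $X\in\cX_u$ amounts to an arbitrary linear map $a\mapsto X(\extd a)$ vanishing on $1$. The bimodule structure is $(aXb)(\omega)=X(\omega a)b$, so that
\begin{equation}\label{leftact} (aX)(\extd c)=X(\extd(ca))-cX(\extd a).\end{equation}
The vector fields $\cX$ of $\Omega^1$ are the sub-bimodule of $\cX_u$ vanishing on $N$. Following \cite{Beg:geo,BegMa:cur}, we call $X$ {\em real} if $\phi(X(\omega^*))=\phi(X(\omega))^*$ for all $\omega$.

\subsection{Divergence and the modular map}
We say that $X\in\cX_u$ has {\em divergence} $\dv X\in A$ if
\[ \phi(a\dv X)=-\phi(X(\extd a))\]
for all $a\in A$. It is unique if it exists, and $\phi(\dv X)=0$. We set
\[ \cV=\{X\in\cX_u\ |\ Xb\text{ has a divergence for all }b\in A\}.\]
Hence $\cX\subseteq\cV$ just says that every element of $\cX$ has a divergence, which is part of (H3).

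Next, let $A_\phi$ be the set of $b\in A$ for which there is $c\in A$ with $\phi(ab)=\phi(ca)$ for all $a$. This $c$ is unique and we write $\varsigma(b)=c$. If $A$ is finite-dimensional then every linear functional is represented by the form $\phi(ab)$, so $\cV=\cX_u$ and $A_\phi=A$.

\begin{lemma}\label{lembasic}
(1) If $X\in\cX_u$ and $\phi\circ X$ vanishes on a left submodule of $\Omega^1_u$, then so does $X$.

(2) $\cV$ is a sub-bimodule, and $\dv(aX)=a\dv X+X(\extd a)$.

(3) $A_\phi$ is a subalgebra, $\varsigma:A_\phi\to A$ is an injective algebra map with $\phi\circ\varsigma=\phi$, and $\varsigma(b)=c$ if and only if $\varsigma(c^*)=b^*$. Hence $\phi$ is a twisted trace if and only if $A_\phi=A$, if and only if $\varsigma$ is onto.
\end{lemma}
\begin{proof}
For (1), use $\phi(aX(\omega))=\phi(X(a\omega))$ and nondegeneracy. For (2), equation (\ref{leftact}) gives $\phi((aX)(\extd c))=-\phi(c(a\dv X+X(\extd a)))$. For (3), we have $\phi(abb')=\phi(\varsigma(b')ab)=\phi(\varsigma(b)\varsigma(b')a)$, injectivity is nondegeneracy, and conjugating $\phi(ab)=\phi(ca)$ gives $\phi(a^*c^*)=\phi(b^*a^*)$. In particular the image of $\varsigma$ is $A_\phi^*$.
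\end{proof}

We let $\varsigma$ act as $\varsigma\tens\varsigma$ on universal forms $\sum a_i\extd b_i$ with $a_i,b_i\in A_\phi$. For a twisted trace this is a bijection of $\Omega^1_u$ with $\varsigma(\omega^*)=(\varsigma^{-1}\omega)^*$. Then (H2) says that $\varsigma(N)\subseteq N$, which forces $\varsigma(N)=N$ because $N^*=N$.

\subsection{Connections}
A left connection on a bimodule $E$ is a linear map $\nabla:E\to\Omega^1\tens_AE$ with $\nabla(ae)=\extd a\tens e+a\nabla e$. It is a bimodule connection if $\nabla(ea)=(\nabla e)a+\sigma(e\tens\extd a)$ for a bimodule map $\sigma$. Given such $(\hat\nabla,\hat\sigma)$ on $\cX$, and writing $\ev(\omega\tens X)=X(\omega)$, put
\begin{equation}\label{circ} \dv_{\hat\nabla}=\ev\circ\hat\nabla,\qquad X^\circ(\omega)=\big(\ev\,\hat\sigma(X\tens\omega^*)\big)^*.\end{equation}
Hypothesis (H3) is $\dv_{\hat\nabla}=\dv$. The theorem of Beggs and Majid says that, under (H1)--(H3), the map $X\mapsto X^\circ$ on $\cX$ obeys parts 1)--7) of Theorem~\ref{thmstar} below, with $\varsigma(X)$ read as $\varsigma\circ X\circ\varsigma^{-1}$ (which makes the second half of our part 6) automatic).

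\section{The $*$-operation determined by a state}\label{secstar}

\begin{definition}\label{defstar}
For $X\in\cV$ define $X^*\in\cX_u$ and, for $\omega\in\Omega^1_u$, the element $\langle X,\omega\rangle\in A$ by
\[ X^*(\extd a)=\big(\dv(Xa^*)-\dv(X)a^*\big)^*,\qquad \langle X,\omega\rangle=X^*(\omega^*)^*.\]
For $X,Y\in\cV$ we write $\varsigma(X)=Y$ if $\phi(X(\omega))=\phi\langle Y,\omega\rangle$ for all $\omega\in\Omega^1_u$.
\end{definition}

The first formula is linear in $a$ and vanishes at $a=1$, so it does define an element of $\cX_u$. The last is the analogue of $\phi(ab)=\phi(\varsigma(b)a)$, with $X$ being moved from the right of $\omega$ to its left.

\begin{theorem}\label{thmstar}
Let $\phi$ be any nondegenerate hermitian functional on $A$. Then $*$ is an antilinear map $\cV\to\cV$, the element $\varsigma(X)$ is unique when it exists, and for all $X\in\cV$ and $a\in A$:
\begin{enumerate}
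\item[1)] $(aX)^*=X^*a^*$ and $(Xa)^*=a^*X^*$;
\item[2)] $\phi(X^*(\omega^*))=\phi(X(\varsigma\omega))^*$ for $\omega$ in the span of $A_\phi\,\extd A_\phi$;
\item[3)] $\dv(X^*)=\dv(X)^*$;
\item[4)] $X^{**}=X$;
\item[5)] $X$ is real if and only if $\varsigma(X)=X^*$;
\item[6)] if $\varsigma(X)=Y$ then $\varsigma(\dv X)=\dv Y$ and $\varsigma(X(\extd b))=Y(\extd\varsigma(b))$ for all $b\in A_\phi$;
\item[7)] if $X$ is real then $\varsigma(\dv X)=\dv(X)^*$.
\end{enumerate}
In 6) and 7) it is part of the assertion that the arguments of $\varsigma$ lie in $A_\phi$. If $\phi$ is a twisted trace then $\varsigma(X)$ exists for every $X\in\cV$ and equals $\varsigma\circ X\circ\varsigma^{-1}$.

Moreover, any map from a sub-bimodule of $\cV$ to $\cV$ which obeys 3) and the second half of 1) is the restriction of $*$.
\end{theorem}
\begin{proof}
Antilinearity is clear. By Lemma~\ref{lembasic}(2),
\[ (aX)^*(\extd b)^*=\dv(aXb^*)-\dv(aX)b^*=a\big(\dv(Xb^*)-\dv(X)b^*\big),\]
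since the two terms $X(\extd a)b^*$ cancel. Thus $(aX)^*=X^*a^*$. By (\ref{leftact}),
\begin{align*}
(a^*X^*)(\extd b)^*&=X^*(\extd(ba^*))^*-X^*(\extd a^*)^*b^*\\
&=\dv(Xab^*)-\dv(X)ab^*-\big(\dv(Xa)-\dv(X)a\big)b^*=(Xa)^*(\extd b)^*,
\end{align*}
which completes 1). As $\phi$ vanishes on divergences,
\[ \phi(X^*(\extd a))=-\phi(\dv(X)a^*)^*=-\phi(a\dv(X)^*).\]
So $X^*$ has a divergence and 3) holds. Then $X^*b=(b^*X)^*$ also has a divergence, and $X^*\in\cV$. For 4), parts 1) and 3) give
\[ X^{**}(\extd a)=\big(\dv(X^*a^*)-\dv(X^*)a^*\big)^*=\dv(aX)-a\dv X=X(\extd a).\]

By 1), $\langle\ ,\ \rangle$ is a bimodule map $\cV\tens_A\Omega^1_u\to A$, and by definition
\begin{equation}\label{pair} \langle X,\extd b\rangle=\dv(Xb)-\dv(X)b.\end{equation}
Replacing $X$ by $Xa$ and applying $\phi$, we obtain
\begin{equation}\label{key} \phi\langle X,a\,\extd b\rangle=-\phi(\dv(Xa)\,b)\end{equation}
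for all $a,b\in A$. If $b\in A_\phi$, the right hand side is $-\phi(\varsigma(b)\dv(Xa))$, so
\begin{equation}\label{key2} \phi\langle X,a\,\extd b\rangle=\phi\big(X(\extd\varsigma(b))\,a\big).\end{equation}
If also $a\in A_\phi$, this is $\phi(X(\varsigma(a)\extd\varsigma(b)))$, and conjugating gives 2).

If $\phi\langle Y,\omega\rangle=0$ for all $\omega$, then $Y^*=0$ by Lemma~\ref{lembasic}(1), so $Y=0$. Hence $\varsigma(X)$ is unique. By 4) we have $\phi\langle X^*,\omega\rangle=\phi(X(\omega^*))^*$, which gives 5). If $\varsigma(X)=Y$, then (\ref{key}) and (\ref{key2}) for $Y$ give
\begin{align*}
\phi(a\dv X)&=-\phi(X(\extd a))=-\phi\langle Y,\extd a\rangle=\phi(\dv(Y)a),\\
\phi(aX(\extd b))&=\phi\langle Y,a\,\extd b\rangle=\phi\big(Y(\extd\varsigma(b))\,a\big)
\end{align*}
for all $a\in A$ and $b\in A_\phi$. This is 6), and 7) follows from 3), 5) and 6).

Suppose that $\phi$ is a twisted trace and put $Y=\varsigma\circ X\circ\varsigma^{-1}\in\cX_u$. Since $\phi\circ\varsigma=\phi$, each $Yb$ has divergence $\varsigma(\dv(X\varsigma^{-1}(b)))$, so $Y\in\cV$. Part 2) gives $\phi\langle Y,\omega\rangle=\phi(Y(\varsigma\omega))=\phi(X(\omega))$, so $\varsigma(X)=Y$.

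Finally, if $X\mapsto X'$ obeys $(Xa)'=a^*X'$ and $\dv(X')=\dv(X)^*$, then
\[ X'(\extd a)=\dv(aX')-a\dv(X')=\dv(Xa^*)^*-a\dv(X)^*=X^*(\extd a).\qedhere\]
\end{proof}

There is a simple reading of this construction. The identity $\phi(X(\extd a)b^*)=-\phi(a\dv(Xb^*))$ shows that $\cV$ consists of those $X$ for which the operator $a\mapsto X(\extd a)$ has an adjoint with respect to the hermitian form $\phi(ab^*)$. The adjoint is
\[ b\mapsto-X^*(\extd b)-b\dv(X)^*.\]
So $X^*$ is minus the adjoint of $X$ with its zero order term discarded. On a compact manifold with any smooth positive density, this is the complex conjugate vector field.

\section{Closure under $*$ and necessity of the hypotheses}\label{secclose}

\subsection{Admissible states}
We call $\phi$ {\em admissible} for $\Omega^1$ if $\cX\subseteq\cV$ and $\cX^*\subseteq\cX$. The first condition is needed even to state part 3) of Theorem~\ref{thmstar} on $\cX$.

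\begin{theorem}\label{thmclose}
Suppose that every element of $\cX$ has a divergence. The following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is admissible.
\item[(b)] There is some map $X\mapsto X'$ on $\cX$ with $(Xa)'=a^*X'$ and $\dv(X')=\dv(X)^*$.
\item[(c)] There is a bimodule map $\beta:\cX\tens_A\Omega^1\to A$ with $\dv(Xa)=\dv(X)a+\beta(X\tens\extd a)$.
\item[(d)] $\sum_i\dv(Xa_i)b_i=0$ for all $X\in\cX$ and all $\sum_i a_i\tens b_i\in N$.
\end{enumerate}
If $\phi$ is a twisted trace, these hold if and only if every $X\in\cX$ vanishes on $\varsigma(N)$. Hence (H2) is then sufficient. It is also necessary if $\cX$ separates the points of $\Omega^1$, for example if $\Omega^1$ is left projective.
\end{theorem}
\begin{proof}
Conditions (a) and (b) are equivalent by Theorem~\ref{thmstar} and its uniqueness statement. Since $N^*=N$, (a) says that $\langle\cX,N\rangle=0$. In that case the pairing descends to a map $\beta$ as in (c), by (\ref{pair}). Conversely, such a $\beta$ agrees with the pairing on all $X\tens\extd a$, hence on $\cX\tens_A\Omega^1_u$, so $\langle\cX,N\rangle=0$. An element $\omega=\sum a_i\tens b_i$ of $\Omega^1_u$ has $\sum a_ib_i=0$ and equals $\sum a_i\extd b_i$. Hence $\langle X,\omega\rangle=-\sum\dv(Xa_i)b_i$, which gives the equivalence with (d).

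Now let $\phi$ be a twisted trace. By Lemma~\ref{lembasic}(1), $X^*$ vanishes on $N$ if and only if $\phi\circ X^*$ does. By part 2) of Theorem~\ref{thmstar}, this holds if and only if $\phi\circ X$ vanishes on the left submodule $\varsigma(N)$, hence if and only if $X$ does. If $\cX$ separates points, the common kernel of its elements in $\Omega^1_u$ is exactly $N$.
\end{proof}

In particular, a trace for which divergences exist is admissible for any $*$-calculus. For arbitrary $\phi$, the uniqueness statement shows that $\{X\in\cX\cap\cV\ |\ X^*\in\cX\}$ is the largest sub-bimodule of $\cX\cap\cV$ carrying a map as in (b).

\begin{corollary}\label{corconn}
Suppose that $\cX\subseteq\cV$ and let $\hat\nabla$ be a left bimodule connection on $\cX$. The operation (\ref{circ}) agrees with $*$ if and only if $\dv_{\hat\nabla}-\dv$ is a right module map. In particular, (H3) alone implies that $\phi$ is admissible and that $X^\circ=X^*$, independently of the connection. If $\Omega^1$ is left projective then (H1) and (H3) imply (H2).
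\end{corollary}
\begin{proof}
We have $X^\circ(\extd a^*)^*=\ev\,\hat\sigma(X\tens\extd a)=\dv_{\hat\nabla}(Xa)-\dv_{\hat\nabla}(X)a$. Compare this with (\ref{pair}), note that $X^\circ\in\cX$, and apply Theorem~\ref{thmclose}.
\end{proof}

Admissibility does not require any connection to exist. Take $A=\C[x]/(x^2)$ with $x^*=x$, its K\"ahler differentials $\Omega^1=\C\,\extd x$, and $\phi(\alpha+\beta x)=\beta$. This is a trace, hence admissible. Here $\cX$ is spanned by $X:\extd x\mapsto x$, and a left connection would give $0=\hat\nabla(xX)=\extd x\tens X\ne0$.

\subsection{The meaning of the twisted trace condition}
Let $\cX_\R$ be the set of real elements of $\cX$.

\begin{theorem}\label{thmspan}
(1) If $\phi$ is a twisted trace and $\cX\subseteq\cV$, then $\cX=\cX_\R\oplus\imath\cX_\R$, whether or not $\phi$ is admissible.

(2) Suppose that $\sum_iX_i(\omega_i)=1$ for some $X_i\in\cX$ and $\omega_i\in\Omega^1$, as when $\Omega^1\ne0$ is left free. If $\cX_\R$ spans $\cX$ over $\C$, then $\phi$ is a twisted trace.
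\end{theorem}
\begin{proof}
(1) For $X\in\cX$ put $X^\ddagger=\varsigma^{-1}\circ X^*\circ\varsigma\in\cX_u$. Part 2) of Theorem~\ref{thmstar} gives
\begin{equation}\label{ddag} \phi(X^\ddagger(\omega))=\phi(X(\omega^*))^*.\end{equation}
The right hand side vanishes on $N$, so $X^\ddagger\in\cX$ by Lemma~\ref{lembasic}(1). The same lemma shows that (\ref{ddag}) determines $X^\ddagger$. Hence $\ddagger$ is an antilinear involution of $\cX$, and its fixed points are $\cX_\R$.

(2) Writing $X=X'+\imath X''$ with $X',X''$ real, we see that $X^\ddagger=X'-\imath X''$ obeys (\ref{ddag}). Given $a\in A$, put $Y_i=(a^*X_i^\ddagger)^\ddagger$. Then
\[ \phi(Y_i(\omega))=\phi(X_i^\ddagger(\omega^*a^*))^*=\phi(X_i(a\omega)).\]
For every $b\in A$ it follows that
\[ \phi(ab)=\sum_i\phi(X_i(ab\omega_i))=\sum_i\phi(Y_i(b\omega_i))=\phi(bc),\qquad c=\sum_iY_i(\omega_i).\]
So $a=\varsigma(c)$. Thus $\varsigma$ is onto, and Lemma~\ref{lembasic}(3) applies.
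\end{proof}

\section{Reality of quantum geodesic flows}\label{secflow}

In this section we assume only that $\cX\subseteq\cV$. Let $\nabla$ be a left connection on $\Omega^1$, and for $X\in\cX$ put
\[ \kappa=\tfrac12\dv X,\qquad S_X(\omega\tens\eta)=X(\omega X(\eta)),\]
where $S_X$ is a left module map $\Omega^1\tens_A\Omega^1\to A$. The geodesic velocity equation of \cite[Prop.~2.2]{BegMa:cur} is $\dot X=G(X)$, where $G(X)\in\cX$ is given by
\[ G(X)(\omega)=X(\omega\kappa)-X(\omega)\kappa-X(\extd X(\omega))+S_X\nabla\omega.\]
The amplitude flow $\dot\psi=-X(\extd\psi)-\psi\kappa$ preserves $\phi(\psi^*\psi)$ when $X$ is real and
\begin{equation}\label{unit} \phi(\kappa^*a+a\kappa+X(\extd a))=0\end{equation}
for all $a\in A$, see \cite[Sec.~2.3]{BegMa:cur}. We write $\dagger(\omega\tens\eta)=\eta^*\tens\omega^*$ and $\nabla^\dagger\omega=\dagger\nabla(\omega^*)$. A bimodule connection is $*$-preserving if $\sigma\nabla^\dagger=\nabla$, but we do not assume this.

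\begin{theorem}\label{thmflow}
Let $X\in\cX$ be real. Then (\ref{unit}) holds, and $G(X)$ is real if and only if $\phi\circ S_X\circ(\nabla^\dagger-\nabla)=0$. If $\nabla$ is a bimodule connection with braiding $\sigma$, then
\[ Y(X)(\omega)=\tfrac12\big(S_X(\nabla^\dagger-\nabla)\omega-\dv Z_\omega\big),\qquad Z_\omega(\eta)=S_X(\dagger\sigma\dagger-\id)(\eta\tens\omega),\]
defines the unique $Y(X)\in\cX$ such that $\imath Y(X)$ and $G(X)+Y(X)$ are both real. In particular, $G(X)$ is real if and only if $Y(X)=0$.
\end{theorem}
\begin{proof}
Part 7) of Theorem~\ref{thmstar} says that $\phi(a\kappa)=\phi(\kappa^*a)$, which gives (\ref{unit}). Using this and $\phi(X(\extd X(\omega)))=-2\phi(X(\omega)\kappa)$, the functional $g=\phi\circ G(X)$ is
\[ g(\omega)=\phi\big(X(\omega\kappa+\kappa^*\omega)\big)+\phi(S_X\nabla\omega).\]
As in \cite[Lemma~4.10]{BegMa:cur}, two uses of reality give
\[ \phi\big(X(\omega X(\eta))\big)^*=\phi\big(X(\eta)^*X(\omega^*)\big)=\phi\big(X(\omega^*)^*X(\eta)\big)^*=\phi\big(X(\eta^*X(\omega^*))\big),\]
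that is, $\phi(S_X\xi)^*=\phi(S_X\dagger\xi)$. Writing $g^\ddagger(\omega)=g(\omega^*)^*$, we conclude that
\[ g^\ddagger-g=\phi\circ S_X\circ(\nabla^\dagger-\nabla),\]
which proves the criterion.

For a bimodule connection we have $\nabla^\dagger(a\omega)=a\nabla^\dagger\omega+\dagger\sigma\dagger(\extd a\tens\omega)$. Hence
\[ S_X(\nabla^\dagger-\nabla)(a\omega)=aS_X(\nabla^\dagger-\nabla)\omega+Z_\omega(\extd a).\]
Also $Z_\omega\in\cX$ and $Z_{a\omega}=aZ_\omega$, so $\dv Z_{a\omega}=a\dv Z_\omega+Z_\omega(\extd a)$. Therefore $Y(X)$ is a left module map. Since $\phi\circ Y(X)=\frac12(g^\ddagger-g)$, both reality statements follow. The difference of two such vector fields is both real and imaginary, so it vanishes by Lemma~\ref{lembasic}(1).
\end{proof}

Under the hypotheses of \cite[Cor.~4.12]{BegMa:cur}, the equation $Y(X)=0$ is therefore equivalent to the improved auxiliary condition found there. That condition is imposed at all times. In finite dimensions it can be replaced by finitely many conditions on the initial data.

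\begin{corollary}\label{corinit}
Let $A$ be finite-dimensional and $\nabla$ a bimodule connection. Regard $G,Y$ as polynomial maps $\cX\to\cX$, put $Y_0=Y$, and let $Y_{k+1}$ be the derivative of $Y_k$ along $G$. There is an integer $m$ such that any solution of $\dot X=G(X)$ with $X_0$ real stays real if and only if $Y_0(X_0)=\dots=Y_m(X_0)=0$.
\end{corollary}
\begin{proof}
By Hilbert's basis theorem, the ideal generated by the components of all the $Y_k$ is generated by those with $k\le m$, for some $m$. Solutions are analytic in $t$, so the stated conditions are equivalent to $Y(X_t)=0$ for all $t$. This holds if $X_t$ stays real, by Theorem~\ref{thmflow}. Conversely, if it holds then $X_t$ solves $\dot X=G(X)+Y(X)$. The right hand side is tangent to $\cX_\R$, so $X_t$ stays real by uniqueness of solutions.
\end{proof}

We will see in Section~\ref{sector} that one cannot in general take $m=0$. On the other hand, for inner connections the stronger braid condition $S_X\sigma=S_X$ of \cite{Beg:geo} needs checking only once, for any faithful state. Its propagation in time was studied in \cite[Cor.~5.3]{Beg:geo} for covariantly constant $\sigma$.

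\begin{proposition}\label{proplax}
Let $\phi$ be a faithful state on a finite-dimensional $C^*$-algebra, let $\extd=[\theta,\ ]$ with $\theta^*=-\theta$, and let $\nabla\omega=\theta\tens\omega-\sigma(\omega\tens\theta)$ for a bimodule map $\sigma$. If $X_0$ is real and $S_{X_0}\sigma=S_{X_0}$, then the solution of $\dot X=G(X)$ is real, bounded and defined for all $t\in\R$.
\end{proposition}
\begin{proof}
Put $h=X(\theta)$ and $K=\kappa-h$. If $S_X\sigma=S_X$ then substituting for $\extd$ and $\nabla$ gives $G(X)=KX-XK$. If $X$ is real then $\phi(X(\theta a))=-\phi(h^*a)$, so $2\phi(a\kappa)=\phi(h^*a)+\phi(ah)$. Thus $\varsigma(2\kappa-h)=h^*$, and with $\varsigma(\kappa)=\kappa^*$ this gives $\varsigma(K)=-K^*$. It follows that $\phi((KX-XK)(\omega))=\phi(X(\omega K+K^*\omega))$, so $KX-XK$ is real.

Hence the solution of $\dot X=KX-XK$ starting at $X_0$ is real. It has the form $X_t=U_tX_0U_t^{-1}$, where $\dot U=KU$ and $U_0=1$. Write $\phi(a)=\Tr(a\varrho)$ with $\varrho>0$, so that $\varsigma(a)=\varrho^{-1}a\varrho$. Then $\varrho^{-1/2}K\varrho^{1/2}$ is antihermitian and $\varrho^{-1/2}U_t\varrho^{1/2}$ is unitary. So $X_t$ is bounded and exists for all time. Finally, $S_{X_t}(\xi)=S_{X_0}(\xi U_t)U_t^{-1}$. Therefore $S_{X_t}\sigma=S_{X_t}$, and $X_t$ solves $\dot X=G(X)$.
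\end{proof}

\section{Examples}\label{secex}

\subsection{Matrix algebras and fuzzy spheres}
Let $A=M_n(\C)$ and let $W$ be a $*$-closed space of traceless matrices with basis $\theta_i$. Let $\Omega^1$ be free on central generators $s^i$, with $\extd a=\sum[\theta_i,a]s^i$. Any faithful state is $\phi(a)=\Tr(a\varrho)$ with $\varrho>0$.

\begin{proposition}\label{propmat}
The state $\phi$ is admissible if and only if $\varrho^{-1}W\varrho=W$.
\end{proposition}
\begin{proof}
For traceless $\theta$, define a central element of $\cX_u$ by $X_\theta(\extd a)=[\theta,a]$. The $X_{\theta_i}$ are a basis of $\cX$ over $A$, and the central elements of $\cX$ are those with scalar coefficients. So $X_\theta\in\cX$ exactly when $\theta\in W$. Cyclicity of the trace gives $\dv(X_\theta b)=\theta b-b\varrho\theta\varrho^{-1}$, whence
\[ X_\theta^*=-X_{\varrho^{-1}\theta^*\varrho}.\]
The result follows from this and part 1) of Theorem~\ref{thmstar}.
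\end{proof}

The calculus on $M_2(\C)$ in \cite[Sec.~5]{BegMa:cur} has $W={\rm span}\{E_{12},E_{21}\}$. Conjugation by $\varrho$ preserves $W$ exactly when it preserves the trace-orthogonal line spanned by $E_{11}-E_{22}$. This conjugation has positive eigenvalues and preserves the trace form, so it must then fix $E_{11}-E_{22}$. The admissible states are therefore those with $\varrho={\rm diag}(p,1-p)$, where $0<p<1$, and
\[ X_{E_{12}}^*=-\frac{p}{1-p}\,X_{E_{21}}.\]
The case $p=\frac12$ is \cite[Prop.~5.1]{BegMa:cur}. For non-diagonal $\varrho$, no map on $\cX$ obeys condition (b) of Theorem~\ref{thmclose}, although $\phi$ is a twisted trace and all divergences exist. {\em So the involution cannot be kept inside $\cX$ for all faithful states.}

For the reduced fuzzy spheres, $W\cong sl_2$ is spanned by hermitian generators $x_i$ of an irreducible representation. Conjugation by $\varrho$ is a positive operator in the Hilbert--Schmidt inner product. If it preserves $W$, then so does its logarithm, and $[\log\varrho,\ ]$ restricts to a derivation of $sl_2$. This derivation is inner, so Schur's lemma gives $\log\varrho\in W+\C1$. The converse is clear. The admissible states are thus exactly the Gibbs states $\varrho\propto e^{\sum b_ix_i}$ with $b\in\R^3$.

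\subsection{Graphs}\label{secgra}
Let $A$ be the functions on the vertices of a finite graph with arrows in both directions along each edge. The calculus has basis $\omega_{xy}$ labelled by arrows, with $a\omega_{xy}b=a(x)b(y)\omega_{xy}$, $\omega_{xy}^*=-\omega_{yx}$ and $\extd=[\theta,\ ]$ for $\theta=\sum\omega_{xy}$. Define $\chi_{xy}\in\cX$ by $\chi_{xy}(\extd a)=(a(y)-a(x))\delta_x$. Every measure $\phi(a)=\sum\mu_xa(x)$ with $\mu_x>0$ is admissible, and
\[ \dv\chi_{xy}=\delta_x-\frac{\mu_x}{\mu_y}\delta_y,\qquad \chi_{xy}^*=-\frac{\mu_x}{\mu_y}\chi_{yx}.\]

On the graph with one edge, take $\nabla\omega=\theta\tens\omega-\sigma(\omega\tens\theta)$, where $\sigma$ multiplies $\omega_{xy}\tens\omega_{yx}$ by $s_x$, with $s_0=q$, $s_1=q^{-1}$ and $|q|=1$. This is $*$-preserving, and it is a quantum Levi-Civita connection for the metric $\omega_{01}\tens\omega_{10}+\omega_{10}\tens\omega_{01}$ and $\Omega^2=0$. The dual braiding $\sigma_\cX$ is defined by $(\ev\tens\id)(\id\tens\sigma_\cX)=(\id\tens\ev)(\sigma\tens\id)$, which gives $\sigma_\cX(\omega_{yx}\tens\chi_{yx})=s_x\chi_{xy}\tens\omega_{xy}$. With $\hat\sigma=\sigma_\cX^{-1}$, formula (\ref{circ}) becomes
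\[ \chi_{xy}^\circ=-s_x\chi_{yx},\qquad \chi_{01}^{\circ\circ}=q^{-2}\chi_{01}.\]
This is not an involution unless $q=\pm1$. So the statement recalled in \cite[Thm.~2.2]{BegMa:gra} needs (H3), or the weaker condition in Corollary~\ref{corconn}. It becomes correct without either if $X^\circ$ is replaced by $X^*$ and divergences exist.

\subsection{Compact quantum groups}
Let $A$ be the Hopf $*$-algebra of a compact quantum group, with antipode $S$ and Haar state $\phi$. We use two results of Woronowicz. By \cite[Thm.~5.6]{Wor:cmp}, $\phi$ is a faithful twisted trace and there is a character $f$ such that $\varsigma=\ell r$ and $S^2=\ell^{-1}r$. Here $\ell(a)=f(a_{(1)})a_{(2)}$ and $r(a)=a_{(1)}f(a_{(2)})$. By \cite{Wor:dif}, left-covariant calculi correspond to right ideals $\mathcal R$ in the kernel of the counit, with $N$ the preimage of $A\tens\mathcal R$ under $a\tens b\mapsto ab_{(1)}\tens b_{(2)}$, and they are free on their left-invariant forms.

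\begin{proposition}
For a left-covariant $*$-calculus of finite rank, the Haar state is admissible if and only if $S^2(\mathcal R)=\mathcal R$. This always holds if the calculus is bicovariant.
\end{proposition}
\begin{proof}
Write $\extd a=\sum_i a_{(1)}\xi_i(a_{(2)})e^i$ in a left-invariant basis, with $\xi_i$ linear functionals, and put $X^i=X(e^i)$. Invariance of $\phi$ gives $\phi(a_{(1)}b)a_{(2)}=\phi(ab_{(1)})Sb_{(2)}$. So every $X$ has a divergence, namely $-\sum_iX^i_{(1)}\xi_i(SX^i_{(2)})$, as in the construction of \cite{BKL}. Left covariance implies that $\ell^{\pm1}$ preserve $N$. Hence $\varsigma=\ell^2S^2$ maps $N$ onto itself exactly when the Hopf algebra automorphism $S^2$ does, that is, when $S^2(\mathcal R)=\mathcal R$. In the bicovariant case $r^{\pm1}$ also preserve $N$. Now apply Theorem~\ref{thmclose}.
\end{proof}

\subsection{An admissible state which is not a twisted trace}
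Let $A$ be the $*$-algebra generated by fermionic creation operators $c(f)$ for polynomials $f\in L^2[0,1]$. Let $\phi$ be the gauge-invariant quasi-free state with $\phi(c(f)c(g)^*)=\int f\bar g/(2+x)$. It is a KMS state, faithful on the $C^*$-completion, and obeys $\phi(a\,c(f))=\phi(c((1+x)f)a)$ for all $f\in L^2[0,1]$, see \cite[Secs.~5.2--5.3]{BR}. If $\varsigma(b)=c(1)$, faithfulness would force $b=c(1/(1+x))$, which is not in $A$. So (H1) fails.

The formula $\partial c(f)=c(\imath xf)$ defines a $*$-derivation with $\phi\circ\partial=0$. Put $\Omega^1=Ae$ with $e=e^*$ central, and $\extd a=(\partial a)e$. This is a calculus, because for $g=\imath x$ we have $c(g)^*\partial c(1)+c(g)\partial(c(1)^*)=\|g\|^2$. It is connected, since $\partial$ multiplies the kernel of a normal ordered term by $\imath(x_1+\dots+x_j-y_1-\dots-y_k)$. Every $X$ has divergence $\partial(X(e))$, and $X^*(e)=X(e)^*$. Thus $\phi$ is admissible, and Theorems~\ref{thmstar} and~\ref{thmflow} apply on $\cX$.

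\subsection{Geodesic flows on a discrete torus}\label{sector}
Let $A$ be the functions on $\Z_3\times\Z_3$, with counting measure and generators $a\in\{\pm u,\pm v\}$, where $u=(1,0)$ and $v=(0,1)$. The calculus has a basis $e^a$ with
\[ e^af=R_a(f)e^a,\qquad \extd f=\sum_a(R_af-f)e^a,\qquad (e^a)^*=-e^{-a},\]
where $R_af(x)=f(x+a)$. We take the flat quantum Levi-Civita connection $\nabla e^a=0$, for which (H1)--(H3) all hold. Writing $X^a=X(e^a)$, reality means $R_aX^{-a}=-\overline{X^a}$, and
\[ \dv X=\sum_a(X^a-R_{-a}X^a),\qquad G^a=(R_a\kappa-\kappa)X^a-\sum_b(R_bX^a-X^a)X^b.\]

Consider real fields depending only on the second coordinate $k$. Put $X^u=w_k$, $X^v=z_k$ and $\Delta_k=w_{k+1}-w_k$. Then $\kappa_k={\rm Re}(z_k-z_{k-1})$ and
\begin{align*}
G^u_k&=-\Delta_kz_k-\Delta_{k-1}\bar z_{k-1},& G^v_k&=\imath\,{\rm Im}(z_{k-1}-z_{k+1})z_k+|z_{k-1}|^2-|z_k|^2,\\
-\overline{G^{-u}_k}&=-\Delta_k\bar z_k-\Delta_{k-1}z_{k-1},& -\overline{G^{-v}_{k+1}}&=\imath\,{\rm Im}(z_{k-1}-z_{k+1})z_k+|z_k|^2-|z_{k+1}|^2.
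\end{align*}
The $z$ equations are those of the lattice line, for which see \cite{BegMa:Z}. We read off that $G(X)$ is real exactly when $|z_k|$ and $c_k=\Delta_k\,{\rm Im}\,z_k$ are both independent of $k$.

Start from $z=(1,\imath,1)$ and $w=(0,1,1)$, so that $c=0$ and $Y(X_0)=0$. At $t=0$ we find $\dot z=(-\imath,0,\imath)$ and $\dot w=(0,-1,1)$, hence $\dot c=(-1,2,-1)$. The solution remains independent of the first coordinate by uniqueness. If it stayed real near $t=0$, then $\dot c_k$ would be independent of $k$, which it is not. {\em So the improved auxiliary condition is not propagated by the flow}, and $m\ge1$ in Corollary~\ref{corinit}.

The forced equation $\dot X=G(X)+Y(X)$ averages the two rows above. For $w=0$ and $z$ real-valued it reads $\dot z_k=\frac12(z_{k-1}^2-z_{k+1}^2)$. This has the solution $z=(0,\lambda,-\lambda)$ with $\lambda=2/(t-2)$, a pattern familiar from Fornberg's instability for difference schemes \cite{For}. So, in contrast with Proposition~\ref{proplax}, forced flows can blow up in finite time even on a finite flat geometry.

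\section{Concluding remarks}\label{secrem}

The $*$-operation on quantum vector fields depends only on the state. It exists for every nondegenerate hermitian functional, and two of its properties determine it. What can fail is that it preserves $\cX$, and Theorem~\ref{thmclose} says exactly when this happens. For a faithful state on a finite-dimensional $C^*$-algebra, the failure can be repaired by enlarging the calculus. Indeed, all modules are then projective, so the same theorem shows that $\Omega^1_u/\bigcap_{n\in\Z}\varsigma^n(N)$ is the smallest $*$-calculus covering $\Omega^1$ for which the state is admissible.

We have not found a useful bound for the integer $m$ in Corollary~\ref{corinit}. Nor do we know whether an unforced flow which stays real, for a quantum Levi-Civita connection with positive metric on a finite geometry, must exist for all time. Finally, our results are algebraic, and existence of the flows on infinite-dimensional algebras would need analytic input that we have not considered.

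\end{document}
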